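\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{void}[theorem]{}
\newtheorem{proposition}[theorem]{Proposition}
\def\Irr{{\rm Irr}}
\def\bl{{\rm bl}}
\def\br{{\rm br}}
\def\Tr{{\rm Tr}}
\def\Aut{{\rm Aut}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\bG{\mathbf{G}}
\def\bL{\mathbf{L}}
\def\bM{\mathbf{M}}
\def\bT{\mathbf{T}}

\begin{document}

\begin{frontmatter}
\title{Alperin--McKay bijections and degrees of height zero characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Giannelli conjectured that the height zero characters of a block can be put in bijection with those of its Brauer correspondent so that no degree increases. We prove this conjecture for all $2$-blocks of all finite groups, and for all blocks of symmetric groups at every prime. For an arbitrary prime we reduce it to a statement about quasisimple groups.
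\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s1}

Fix a prime $p$ and a $p$-modular system $(\mathbb K,\cO,k)$ which is large enough for the finite groups considered below. Let $b$ be a block of a finite group $G$, that is, a primitive central idempotent of $\cO G$. Let $D$ be a defect group of $b$, and let $c$ be the Brauer correspondent of $b$ in $N_G(D)$. According to the Alperin--McKay conjecture, the sets of height zero characters
$$\Irr_0(G,b)\qquad{\rm and}\qquad\Irr_0(N_G(D),c)$$
have the same size. Sp\"ath \cite{Sp13} reduced this to an inductive condition on simple groups, and Ruhstorfer \cite{Ruh} completed its verification for $p=2$. Giannelli has proposed a refinement which compares the degrees on the two sides.

\begin{conjecture}[{\cite[Conjecture B]{G}}]\label{conj}
With the notation above, there is a bijection
$$f:\Irr_0(G,b)\to\Irr_0(N_G(D),c)$$
such that $f(\chi)(1)\leq\chi(1)$ for all $\chi\in\Irr_0(G,b)$.
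\end{conjecture}

Conjecture \ref{conj} was proved for $p$-solvable groups by Mart\'inez and Rossi \cite{MR}, and for cyclic and Klein four defect groups by Linckelmann \cite{Lin25}. Giannelli \cite{G} noted that his methods cover the blocks of maximal defect of symmetric groups, and left their other blocks open. There is also a block-free version \cite[Conjecture A]{G}, which concerns only the characters of $p'$-degree. Hung, Mart\'inez and Navarro \cite{HMN} reduced that version to simple groups and proved it for $p=2$; see also \cite{GT} for sporadic groups.

Our main result settles Conjecture \ref{conj} for the prime $2$. Its proof uses the classification of finite simple groups.

\begin{theorem}\label{theo:two}
Let $p=2$. Let $G$ be a finite group, $b$ a block of $G$ with a defect group $D$, and $c$ the Brauer correspondent of $b$ in $N_G(D)$. Then there is a bijection
$$f:\Irr_0(G,b)\to\Irr_0(N_G(D),c)$$
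with the following properties:
\begin{enumerate}[{\rm (i)}]
\item $f(\chi)(1)\leq\chi(1)$ for all $\chi\in\Irr_0(G,b)$.
\item $\chi$ and $f(\chi)$ lie over the same character of $Z(G)$.
\end{enumerate}
\end{theorem}

We also solve the problem on symmetric groups left open in \cite{G}.

\begin{theorem}\label{theo:sym}
Conjecture \ref{conj} holds for every prime $p$ and every $p$-block of a symmetric group.
\end{theorem}

We do not prove Conjecture \ref{conj} for arbitrary groups at odd primes, where it includes the Alperin--McKay conjecture. We do obtain the following reduction for all primes. A {\it matching} is a bijection of the kind required by the inductive Alperin--McKay condition; see \ref{void:matching}.

\begin{theorem}\label{theo:red}
Suppose that, for the universal covering group $X$ of every nonabelian finite simple group and every $p$-subgroup $D$ of $X$, the pair $(X,D)$ has a matching which does not increase degrees. Then the conclusion of Theorem \ref{theo:two} holds for all $p$-blocks of all finite groups.
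\end{theorem}

Our starting point is the method used by Huang and Li \cite[Lemmas 3.1 and 4.2]{HL} for Alperin's weight conjecture, which builds on \cite[Lemma 3.2]{Lin25}. For a nonzero module $V$ in $b$, the module $cV$ is nonzero, so $\dim V$ is at least a number $m(b)$ determined by $c$. We add two observations. If $V$ affords a height zero character, then $\dim(cV)/m(b)$ is prime to $p$. If this ratio is $1$, then $cV$ is a canonical partner of $V$, and any matching can be corrected so as to use it. For $p=2$ this deals with all blocks of inertial index at most $3$, and few blocks of quasisimple groups remain.

These observations are proved in Section \ref{s2}. Sections \ref{s3}, \ref{s4} and \ref{s5} contain the proofs of Theorems \ref{theo:red}, \ref{theo:two} and \ref{theo:sym}, in this order.

\section{Local degrees and matchings}\label{s2}

In this section $b$ is a block of a finite group $G$ with a defect group $D$, and $c$ is its Brauer correspondent in $N=N_G(D)$.

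\begin{notation}
{\rm We write $\bl(\chi)$ for the block of $\chi\in\Irr(G)$, and define the defect $d(\chi)$ by $p^{d(\chi)}=|G|_p/\chi(1)_p$. The set of height zero characters in the blocks with defect group $D$ is $\Irr_0(G\mid D)$. Those which lie over a character $\theta$ of a normal subgroup form the set $\Irr_0(G\mid D,\theta)$.

We use the standard properties of block induction \cite[Chapters 4 and 6]{Nav}. If $\beta$ is a block of $H\leq G$ and $\beta^G$ is defined, then a defect group of $\beta$ lies in one of $\beta^G$. If $\xi\in\Irr(H)$ and $\xi^G$ is irreducible, then $\bl(\xi)^G=\bl(\xi^G)$. If $N\leq H$, then $\beta\mapsto\beta^G$ is a bijection between the blocks of $H$ and of $G$ with defect group $D$.

Choose a block $e$ of $C_G(D)$ covered by $c$. Let $N_e$ be its stabilizer in $N$, and let $W$ be the unique simple $kC_G(D)e$-module. Put
$$E(b)=N_e/DC_G(D)\qquad{\rm and}\qquad m(b)=|N:N_e|\dim_k W.$$
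The inertial quotient $E(b)$ is a $p'$-group, and $W$ has defect zero for $C_G(D)/Z(D)$. Hence $m(b)_p=|N:D|_p$. If $V$ affords $\chi\in\Irr(G,b)$, then $\chi_c$ denotes the character of $N$ afforded by $cV$.}
\end{notation}

\begin{lemma}[cf. {\cite[Lemma 3.1]{HL}}]\label{lem:cut}
Let $N\leq H\leq G$, and let $b'$ be the Brauer correspondent of $b$ in $H$. Then $b'V\neq0$ for every nonzero $\cO Gb$-module $V$.
\end{lemma}

\begin{proof}
The idempotent $bb'\in(\cO Gb)^D$ has nonzero image under the Brauer homomorphism $\br_D$. By \cite[Theorem 6.4.6]{Lin18} it generates $\cO Gb$ as a two-sided ideal.
\end{proof}

\begin{lemma}\label{lem:degrees}
Put $m=m(b)$.
\begin{enumerate}[{\rm (i)}]
\item The degree of every ordinary or Brauer character in $c$ is divisible by $m$.
\item If $\psi\in\Irr_0(N,c)$, then $\psi(1)/m$ divides $|E(b)|$.
\item If $\chi\in\Irr_0(G,b)$, then $\chi_c(1)/m$ is a positive integer prime to $p$.
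\end{enumerate}
In particular, if $E(b)=1$, then $\psi(1)\leq\chi(1)$ for all such $\chi$ and $\psi$.
\end{lemma}

\begin{proof}
Every module in $c$ is induced from a module in the block $e$ of $N_e$. Restricting the latter to $C_G(D)$ gives (i).

Write $\psi=\xi^N$ with $\xi\in\Irr(N_e,e)$, and let $\vartheta\in\Irr(DC_G(D))$ lie under $\xi$. By \cite[Theorem 9.12]{Nav}, $\vartheta(1)=\zeta(1)\dim_kW$ for some $\zeta\in\Irr(D)$. Also $\xi(1)/\vartheta(1)$ divides $|E(b)|$. Since $\psi(1)_p=m_p$, we have $\zeta(1)=1$. This proves (ii).

For (iii) we use a congruence of Brauer. Write $c=\Tr_D^N(x)$ with $x\in(\cO N)^D$. Then
$$\br_D(\Tr_N^G(c))=\br_D(\Tr_D^G(x))=\Tr_D^N(\br_D(x))=\br_D(c).$$
So the central character of $\chi$ takes a unit value on $\Tr_N^G(c)$. This value is $|G:N|\chi_c(1)/\chi(1)$. Therefore $\chi_c(1)\neq0$ and $\chi_c(1)_p=|N:D|_p=m_p$. Now apply (i).
\end{proof}

\begin{void}\label{void:matching}
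{\rm \textbf{Matchings.} Let $\chi\in\Irr_0(G\mid D)$ and $\psi\in\Irr_0(N\mid D)$ have the same stabilizer in $\Aut(G)_D$. Let $X$ be a finite group containing $G$ as a normal subgroup and fixing $\chi$, and put $H=N_X(D)$. Then $X=GH$. The relation $(X,G,\chi)\geq_b(H,N,\psi)$ of \cite{NS,Sp17} means that there are projective representations $\cP$ of $X$ and $\cQ$ of $H$, associated with $\chi$ and $\psi$, such that the following hold.
\begin{enumerate}[{\rm (a)}]
\item Their factor sets agree under $X/G\cong H/N$.
\item They take the same scalar values on $C_X(G)$.
\item For $G\leq J\leq X$, the bijection
$$\sigma_J:\Irr(J\mid\chi)\to\Irr(J\cap H\mid\psi),\qquad{\rm tr}(\cP\otimes\cR)\mapsto{\rm tr}(\cQ\otimes\cR),$$
satisfies $\bl(\sigma_J(\tau))^J=\bl(\tau)$. Here $\cR$ runs over the irreducible projective representations of $J/G$ with the inverse factor set.
\end{enumerate}
Note that $\sigma_J(\tau)(1)/\tau(1)=\psi(1)/\chi(1)$. Also $\sigma_J$ preserves defects, and the characters of $Z(J)$ lying below.

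We call $(\chi,\psi)$ a {\it matched pair} if this relation holds for every such $X$. A {\it matching} for $(G,D)$ is an $\Aut(G)_D$-equivariant bijection $\Omega:\Irr_0(G\mid D)\to\Irr_0(N\mid D)$ for which all pairs $(\chi,\Omega(\chi))$ are matched. By the butterfly theorem \cite[Theorem 5.3]{Sp17}, it suffices to test $X=G\rtimes\Aut(G)_{D,\chi}$. So we may state the known results as follows.}
\end{void}

\begin{theorem}\label{theo:known}
\begin{enumerate}[{\rm (i)}]
\item If matchings exist for the universal covering groups of all nonabelian simple groups, then they exist for all finite groups. For $p=2$ they exist for all finite groups.
\item Let $X$ be the universal covering group of a nonabelian simple group, and let $L=X^n/Z_0$ with $Z_0\leq Z(X^n)$. Let $Q_1,\dots,Q_n$ be defect groups of blocks of $X$, and let $Q$ be the image of their product in $L$. Let $\Omega_i$ be matchings for $(X,Q_i)$, such that any automorphism of $X$ taking $Q_i$ to $Q_j$ takes $\Omega_i$ to $\Omega_j$. Then $\Omega_1\times\dots\times\Omega_n$ restricts to a matching for $(L,Q)$.
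\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 7.1]{NS} together with \cite{Ruh}. Part (ii) is the construction of \cite[Theorem 7.9]{Sp13} and \cite[Theorem 6.1]{NS}. It expresses that $\geq_b$ is preserved by direct products, wreath products and central quotients; see \cite[Sections 4 and 5]{Sp17}.

We call $\chi\in\Irr_0(G,b)$ {\it thin} if $\chi_c(1)=m(b)$. By Lemma \ref{lem:degrees} (iii), linear characters are thin.

\begin{lemma}\label{lem:thin}
If $\chi\in\Irr_0(G,b)$ is thin, then $\chi_c\in\Irr_0(N,c)$ and $(\chi,\chi_c)$ is a matched pair. Moreover, $\chi\mapsto\chi_c$ is injective on thin characters.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:degrees} (i), $\chi_c$ is irreducible and remains so modulo $p$. It has height zero because $m(b)_p=|N:D|_p$. Let $U$ be an $\cO G$-lattice affording $\chi$. It is indecomposable, and it has vertex $D$ because $\chi$ has height zero. Its Green correspondent lies in $c$ by \cite[Theorem 5.3.12]{NT}, and hence equals $cU$. A lattice with simple reduction is determined up to isomorphism by its character. So $\chi_c$ determines $cU$, then $U$, and then $\chi$. This proves injectivity. It follows that $\chi$ and $\chi_c$ have the same stabilizer in $\Aut(G)_D$.

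Let $X$ and $H$ be as in \ref{void:matching}, and let $\cP$ be a projective representation of $X$ on $V$ associated with $\chi$. Since $H$ fixes $c$, the subspace $cV$ is stable under $\cP(H)$. Let $\cQ$ be the resulting projective representation of $H$. Then (a) and (b) hold, and $\sigma_J$ is given on modules by $V'\mapsto cV'$.

Let $V'$ afford $\tau\in\Irr(J\mid\chi)$. By the Harris--Kn\"orr theorem \cite[Theorem 9.28]{Nav}, there is a block $\beta$ of $N_J(D)$ which covers $c$, induces to $\bl(\tau)$, and shares a defect group $P$ with $\bl(\tau)$. We have $P\cap G=D$, so $N_J(P)\leq N_J(D)$. Lemma \ref{lem:cut} gives $0\neq\beta V'=\beta cV'$. Thus the simple module $cV'$ lies in $\beta$, which is (c).
\end{proof}

\begin{proposition}\label{prop:swap}
If $(G,D)$ has a matching, then it has one which sends each thin character $\chi$ to $\chi_c$, where $c$ is the Brauer correspondent of $\bl(\chi)$.
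\end{proposition}

\begin{proof}
We first show that if $(\chi_1,\psi_1)$, $(\chi_2,\psi_1)$ and $(\chi_2,\psi_2)$ are matched, then so is $(\chi_1,\psi_2)$. The four stabilizers agree. Fix $X$. A projective representation associated with a given character is unique up to similarity and multiplication by a scalar function on $X/G$. Multiplying $\cP$ and $\cQ$ by the same function preserves (a)--(c). So the three relations are realized by pairs of the form $(\cP_1,\cQ_1)$, $(\cP_2,\cQ_1)$ and $(\cP_2,\cQ_2)$. Then $(\cP_1,\cQ_2)$ satisfies (a) and (b), and (c) follows from
$$\bl(\cQ_2\otimes\cR)^J=\bl(\cP_2\otimes\cR)=\bl(\cQ_1\otimes\cR)^J=\bl(\cP_1\otimes\cR).$$

Now let $\Omega$ be a matching, let $\mathcal T$ be the set of thin characters in $\Irr_0(G\mid D)$, and put $\iota(\chi)=\chi_c$ on $\mathcal T$. For $\chi\notin\mathcal T$, put $\psi_0=\Omega(\chi)$, and put $\psi_{i+1}=\Omega(\iota^{-1}(\psi_i))$ as long as $\psi_i\in\iota(\mathcal T)$. The map $\Omega\iota^{-1}$ is injective and $\psi_0$ is not in its image. So the sequence stops, and different characters $\chi$ give different last terms. Define $\Omega'(\chi)$ to be the last term, and put $\Omega'=\iota$ on $\mathcal T$. Then $\Omega'$ is an equivariant bijection. It is a matching by Lemma \ref{lem:thin} and the first paragraph.
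\end{proof}

\section{On normal subgroups and proof of Theorem \ref{theo:red}}\label{s3}

The plan of this reduction is that of \cite{Sp13,NS}, and it uses ideas of Murai \cite{Mur}. The block-free analogue is in \cite[Section 3]{HMN}. We give the details because the degrees have to be followed through every step.

\begin{notation}
{\rm Let $K\unlhd T$ and let $\theta\in\Irr(K)$ be $T$-invariant. Choose a projective representation $\cP$ of $T$ associated with $\theta$ whose factor set $\alpha$ has values in a finite group $Y$ of roots of unity. Let $\bar T$ be the central extension of $T/K$ by $Y$ defined by $\alpha^{-1}$, with section $y\mapsto u_y$, and let $\mu$ be the inclusion character of $Y$. For $K\leq J\leq T$, let $\bar J$ be the preimage of $J/K$. Tensoring with $\cP$ gives a bijection
$$\Irr(\bar J\mid\mu)\to\Irr(J\mid\theta),\qquad\eta\mapsto\theta*\eta,$$
with $(\theta*\eta)(1)=\theta(1)\eta(1)$. For a $p$-subgroup $P$ of $T$, let $\tilde P$ be the unique Sylow $p$-subgroup of $\overline{PK}$.}
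\end{notation}

\begin{lemma}\label{lem:star}
Let $\eta\in\Irr(\bar T\mid\mu)$.
\begin{enumerate}[{\rm (i)}]
\item If $\eta'\in\Irr(\bar J\mid\mu)$ and $\bl(\eta')^{\bar T}=\bl(\eta)$, then $\bl(\theta*\eta')^T=\bl(\theta*\eta)$.
\item If $\theta*\eta\in\Irr_0(T\mid P)$, then $\theta\in\Irr_0(K\mid P\cap K)$ and $\eta\in\Irr_0(\bar T\mid\tilde P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $C$ be a conjugacy class of $T$. For $y\in T/K$, the matrix $\sum_{t\in C\cap y}\cP(t)$ commutes with $\cP(K)$. So it is a scalar $a_y$, which is an algebraic integer. Let $A$ be the quotient of $\cO\bar T$ in which $Y$ acts through $\mu$, and put $z=\sum_ya_yu_y\in A$. Write $\omega$ for central characters and $C^+$ for the sum of the elements of $C$. In the representation affording any $\zeta\in\Irr(\bar T\mid\mu)$, the element $z$ acts as the scalar $\omega_{\theta*\zeta}(C^+)$. Hence $z\in Z(A)$.

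Since $\mu$ is faithful, $Z(A)$ is spanned by the images of the class sums of $\bar T$. So $z$ lifts to an element $z'\in Z(\cO\bar T)$. Let $z''$ be the part of $z'$ supported on $\bar J$. Modulo the maximal ideal of $\cO$ we have
$$\omega_{\theta*\eta'}((C\cap J)^+)=\omega_{\eta'}(z'')\equiv\omega_\eta(z')=\omega_{\theta*\eta}(C^+).$$

(ii) Let $R/K$ be the image in $T/K$ of a defect group of $\bl(\eta)$. The normalizer of this defect group is $\bar J$, where $J=N_T(R)$. Choose $\eta'$ over $\mu$ in the Brauer correspondent of $\bl(\eta)$. By (i), a defect group $P_1$ of $\bl(\theta*\eta')$ lies in a conjugate of $P$. The block $\bl(\theta)$ is $T$-invariant and $R/K$ is a normal $p$-subgroup of $J/K$. So $R\leq P_1K$, and $P\cap K$ is a defect group of $\bl(\theta)$, by \cite[Theorems 9.17 and 9.26]{Nav}. Therefore
$$|P|\,|Y|_p=p^{d(\theta)}p^{d(\eta)}\leq|P\cap K|\,|R:K|\,|Y|_p\leq|P|\,|Y|_p.$$
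Equality holds throughout. So $\theta$ and $\eta$ have height zero, and $R$ is conjugate to $PK$.
\end{proof}

In the next three statements, $b$ is a block of $G$ with a defect group $D$, $K\unlhd G$ and $Q=D\cap K$. Further $N_G(D)\leq H\leq G$, and $b'$ is the Brauer correspondent of $b$ in $H$. We call a map between sets of characters {\it admissible} if it does not increase degrees and preserves the characters of $Z(G)$ lying below.

\begin{lemma}\label{lem:glue}
Let $\theta\mapsto\theta'$ be an $N_G(D)$-equivariant bijection $\Irr_0(K\mid Q)\to\Irr_0(K\cap H\mid Q)$ with $H_{\theta'}=H\cap G_\theta$. Suppose that for each $D$-invariant $\theta$ there is an admissible bijection
$$\Irr_0(G_\theta\mid D,\theta)\to\Irr_0(H_{\theta'}\mid D,\theta'),\qquad\xi\mapsto\xi',$$
with $\bl(\xi')^{G_\theta}=\bl(\xi)$. Then there is an admissible bijection $\Irr_0(G,b)\to\Irr_0(H,b')$.
\end{lemma}

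\begin{proof}
Consider the pairs $(\theta,\xi)$, where $\theta\in\Irr(K)$ is $D$-invariant, $\xi\in\Irr_0(G_\theta\mid D,\theta)$ and $\bl(\xi)^G=b$. By Lemma \ref{lem:star} (ii), each such $\theta$ lies in $\Irr_0(K\mid Q)$. We claim that $(\theta,\xi)\mapsto\xi^G$ is a bijection from the $N_G(D)$-orbits of pairs to $\Irr_0(G,b)$.

The Clifford correspondence preserves defects. So a Clifford correspondent of $\chi\in\Irr_0(G,b)$ has height zero, and its block has a defect group conjugate to $D$. This gives surjectivity. Two pairs with the same image are conjugate under some $g\in G$. Then $D$ and $D^g$ are defect groups of the same block of $G_{\theta^g}$, so $g$ can be chosen in $N_G(D)$. This proves the claim.

The same description applies to $H$, $K\cap H$ and $b'$. The block $\bl(\xi')^H$ has a defect group containing $D$, and it induces to $\bl(\xi)^G$. So it equals $b'$ if and only if $\bl(\xi)^G=b$. On orbit representatives, $\xi^G\mapsto(\xi')^H$ therefore defines a bijection. It is admissible because $|H:H_{\theta'}|\leq|G:G_\theta|$.
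\end{proof}

\begin{proposition}\label{prop:quotient}
Suppose that $Z(G)\leq K$ and $H=N_G(KD)$. Suppose that the conclusion of Theorem \ref{theo:two} holds for all $p$-blocks of all groups $X$ with $|X:Z(X)|\leq|G:K|$. Then there is an admissible bijection $\Irr_0(G,b)\to\Irr_0(H,b')$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:glue} with $\theta'=\theta$. Put $T=G_\theta$ and $U=H\cap T$, so that $\bar U=N_{\bar T}(\tilde D)$. The hypothesis gives a bijection
$$\Irr_0(\bar T\mid\tilde D,\mu)\to\Irr_0(\bar U\mid\tilde D,\mu),\qquad\eta\mapsto\eta',$$
with $\eta'(1)\leq\eta(1)$ and $\bl(\eta')^{\bar T}=\bl(\eta)$. Put $\xi=\theta*\eta$ and $\xi'=\theta*\eta'$. These characters have the same defect and lie over $\theta$. Also $\xi'(1)\leq\xi(1)$, and $\bl(\xi')^T=\bl(\xi)$ by Lemma \ref{lem:star} (i). In view of Lemma \ref{lem:star} (ii), it remains to show that $\xi\in\Irr_0(T\mid D)$ if and only if $\xi'\in\Irr_0(U\mid D)$.

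The ``if'' part holds because $N_T(D)\leq U$. Conversely, let $\xi\in\Irr_0(T\mid D)$. Since $d(\xi')=d(\xi)$, we have $\xi'\in\Irr_0(U\mid D^t)$ for some $t\in T$. The only defect group of $\bl(\eta')$ is $\tilde D$. So Lemma \ref{lem:star} (ii), applied to $U$, gives $KD^t=KD$. Hence $t\in U$.
\end{proof}

\begin{proposition}\label{prop:normal}
Suppose that $H=N_G(Q)$, and that $(K,Q)$ has a matching $\Omega$ which does not increase degrees. Then there is an admissible bijection $\Irr_0(G,b)\to\Irr_0(H,b')$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:glue} with $\theta'=\Omega(\theta)$ and $\xi'=\sigma_{G_\theta}(\xi)$. By \ref{void:matching}, this map is admissible, preserves defects and is compatible with block induction. If $\xi'\in\Irr_0(H_{\theta'}\mid D)$, then $\xi\in\Irr_0(G_\theta\mid D)$ as before. If $\xi\in\Irr_0(G_\theta\mid D)$, then $\xi'\in\Irr_0(H_{\theta'}\mid D^t)$ for some $t\in G_\theta$. As $Q\unlhd H$, we have $Q\leq D^t\cap K=Q^t$. Hence $t\in H_{\theta'}$.
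\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:red}]
Put $Z=Z(G)$ and use induction on $|G:Z|$. We may assume that $D$ is not normal in $G$. It suffices to find a subgroup $H$ with $N_G(D)\leq H<G$ and an admissible bijection $\Irr_0(G,b)\to\Irr_0(H,b')$.

Let $K/Z$ be a minimal normal subgroup of $G/Z$. By Proposition \ref{prop:quotient} we may assume that $M=KD$ is normal in $G$. Put $L=O_{p'}(K)$ if $K/Z$ is abelian, and $L=[K,K]$ otherwise. Since $O_p(K)\leq D$, we have $M=LZD$.

Suppose that $D\cap L\leq Z$. Then $[N_L(D),D]\leq D\cap Z$, so the $p'$-elements of $N_L(D)$ centralize $D$. Hence every block of $M$ with defect group $D$ has trivial inertial quotient. By Theorem \ref{theo:known} (i), $(M,D)$ has a matching, and by Lemma \ref{lem:degrees} it does not increase degrees. Proposition \ref{prop:normal}, applied to $M$, finishes this case.

Otherwise $L$ is perfect and $L/Z(L)$ is a direct power of a nonabelian simple group. The noncentral $p$-subgroup $D\cap L$ is not normal in $L$. By the hypothesis and Theorem \ref{theo:known} (ii), $(L,D\cap L)$ has a matching which does not increase degrees. We apply Proposition \ref{prop:normal} to $L$, with $H=N_G(D\cap L)<G$.
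\end{proof}

\section{On $2$-blocks of quasisimple groups and proof of Theorem \ref{theo:two}}\label{s4}

In this section $p=2$ and $G$ is the universal covering group of a nonabelian simple group $S$. We keep the notation $b,D,N,c$ of Section \ref{s2}. The letters $\chi$ and $\psi$ denote members of $\Irr_0(G,b)$ and $\Irr_0(N,c)$. We call $b$ {\it safe} if $\psi(1)\leq\chi(1)$ for every matched pair $(\chi,\psi)$ in which $\chi$ is not thin. We show that every block of $G$ is safe.

\begin{lemma}\label{lem:safe}
Each of the following conditions implies that $b$ is safe.
\begin{enumerate}[{\rm (i)}]
\item $|E(b)|\leq3$.
\item There is a group $X$ with $G\unlhd X$ and $|X:G|$ odd, such that $b$ is covered by a block $\hat b$ of $X$ with $E(\hat b)=1$.
\item $\psi(1)\leq\chi(1)$ for all $\psi$ and all nontrivial $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\chi$ is not thin, then $\chi(1)\geq3m(b)$ by Lemma \ref{lem:degrees} (iii). So (i) follows from Lemma \ref{lem:degrees} (ii). Part (iii) holds because the trivial character is thin.

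For (ii), the Fong--Reynolds correspondence preserves inertial quotients \cite[Theorem 6.8.3]{Lin18}, so we may assume that $X$ fixes $b$. Then $X=GN_X(D)$, and $D$ is a defect group of $\hat b$. Let $(\chi,\psi)$ be matched. Choose $\xi\in\Irr(X_\chi\mid\chi)$ such that $\hat\chi=\xi^X$ lies in $\hat b$, and put $\hat\psi=\sigma_{X_\chi}(\xi)^{N_X(D)}$. Then $\hat\psi$ is irreducible and lies in the Brauer correspondent of $\hat b$. The ratios $\hat\chi(1)/\chi(1)$ and $\hat\psi(1)/\psi(1)$ are equal and odd. So $\hat\chi$ and $\hat\psi$ have height zero, and Lemma \ref{lem:degrees} gives $\hat\psi(1)\leq\hat\chi(1)$.
\end{proof}

\begin{void}\label{void:facts}
{\rm \textbf{Inertial quotients.} The group $E(b)$ acts faithfully on the Frattini quotient of $D/(D\cap Z(G))$, by coprime action. This holds for blocks of any finite group. So $|E(b)|\leq3$ whenever $D/(D\cap Z(G))$ is generated by two elements.

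Let $P$ be a Sylow $2$-subgroup of $S$. By Kondrat'ev \cite{Kon}, $N_S(P)=PC_S(P)$ except in the following cases:
\begin{enumerate}[{\rm (a)}]
\item $S$ is of Lie type in characteristic $2$;
\item $S={\rm PSp}_{2l}(q)$ with $l\geq1$ and $q\equiv\pm3\pmod8$, where $|N_S(P):P|=3^t$ and $t$ is the number of ones in the binary expansion of $l$;
\item $S$ is $J_2$, $J_3$, $Suz$ or $HN$, where $|N_S(P):P|=3$;
\item $S$ is $J_1$ or ${}^2G_2(q)$, where $P\cong C_2^3$ and $|N_S(P):P|=21$.
\end{enumerate}}
\end{void}

\begin{proposition}\label{prop:sporadic}
The block $b$ is safe if $S$ is alternating, sporadic, ${}^2G_2(q)$ with $q\geq27$, or one of ${}^2F_4(2)'$, $U_4(3)$, $\Omega_7(3)$, $G_2(3)$.
\end{proposition}

\begin{proof}
Let $R$ be the image of $D$ in $S$. We may identify it with a defect group of a block of $G/O_2(G)$, a group whose centre has odd order. Note that $|E(b)|$ divides $|N_S(R):RC_S(R)|$.

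For $A_6$ and $A_7$, the group $R$ is generated by two elements. For the other alternating groups, $R$ is a Sylow $2$-subgroup of some $A_{2w}$. The group of automorphisms of $R$ induced by $S_{2w}$ has order with odd part at most $3$. So $|E(b)|\leq3$.

Let $S$ be one of the other groups, and suppose that $R$ is a Sylow subgroup. By \ref{void:facts}, $|E(b)|\leq3$ unless $S$ is $J_1$ or ${}^2G_2(q)$. For these groups $\psi(1)\leq21$, while the nontrivial degrees are at least $56$ and $q^2-q+1$ respectively. From now on let $R$ be nontrivial and not a Sylow subgroup. For ${}^2G_2(q)$ this forces $|R|\leq4$.

Let $S$ be sporadic with Schur multiplier of order prime to $3$. By Landrock \cite{Lan}, $R$ is cyclic, a Klein four group, dihedral or semidihedral, with two exceptions. In $Co_3$ there is a block with $R\cong C_2^3$. Here $|N|=1008$ by \cite{KMN}, so $\psi(1)<32<2^7\leq\chi(1)$. In $Ly$ there is a block for which $R$ is a Sylow $2$-subgroup of $2.A_8$. Here $|Z(R)|=2$, so $N$ lies in the involution centralizer $2.A_{11}$, and $|E(b)|\leq3$ by the alternating case.

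The remaining groups are $M_{22}$, $J_3$, $McL$, $Suz$, $O'N$, $Fi_{22}$, $Fi_{24}'$ and the last four in the statement. First, $C_S(R)$ is not a $2$-group. Otherwise $C_S(R)\leq O_2(N_S(R))=R$. Then $N_e=N$, so $|N_S(R):R|$ is odd and $R$ is a Sylow subgroup.

Take an involution $z\in Z(R)$ and put $C=C_S(z)$. Then $R$ is a defect group of a block of the preimage of $C$ in $G/O_2(G)$, so $O_2(C)\leq R$. Hence $O_2(C)$ does not contain its centralizer in $C$. By the lists of involution centralizers in \cite{Atlas,GLS}, this leaves only the following pairs $(S,C)$:
$$(McL,\,2.A_8),\quad(Suz,\,(2^2\times L_3(4)).2),\quad(O'N,\,4.L_3(4).2),\quad(Fi_{22},\,2.U_6(2)),$$
$$(\Omega_7(3),\,2.U_4(3).2),\quad(\Omega_7(3),\,(2^2\times U_4(2)).2),\quad(Fi_{24}',\,2.Fi_{22}.2).$$
In each case $C$ has a subgroup $C_0$ of index at most $2$ which is a central extension of a simple group $Y$ by $O_2(C)$. The image $R_0$ of $R\cap C_0$ in $Y$ is a defect group of a block of an odd central extension of $Y$. The Sylow $2$-subgroups of $Y$ contain their centralizers. As $C_S(R)$ is not a $2$-group, $R_0$ is not one of them.

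If $Y$ is of Lie type in characteristic $2$, then $R_0=1$ by \cite{Hum}. The same holds for $Y=U_4(3)$, since this group does not occur as $S$ in the list. In particular $|R|=2$ for $S=Fi_{22}$, and hence $|R_0|\leq2$ for $Y=Fi_{22}$. So $|R|\leq8$ in all cases. If $|R|=8$, then $V=R\cap C_0$ has order $4$, and $C_C(V)\leq C_0$. (For $Fi_{24}'$ we have $C_S(V)=2^2.U_6(2)$.) So $R$ is then nonabelian. Thus $R$ is always generated by two elements.
\end{proof}

The degree comparison in the next proof is the one made for the block-free conjecture in \cite{HMN}.

\begin{proposition}\label{prop:defining}
The block $b$ is safe if $S=\bG^F/Z(\bG^F)$, where $\bG$ is a simple simply connected algebraic group in characteristic $2$ and $F$ is a Steinberg endomorphism.
\end{proposition}

\begin{proof}
We have $G/O_2(G)\cong\bG^F$. By \cite{Hum}, $D$ is central or a Sylow subgroup, and we may assume the latter. Then $\chi$ has odd degree. As $G$ is perfect, $\chi$ is trivial on $O_2(G)$. The group $N/D$ is isomorphic to a maximally split torus $T$ of $\bG^F$, and $\psi(1)\leq|T:Z|$, where $Z=Z(\bG^F)$. By the tables of minimal degrees in \cite{TZ,Lub}, every nontrivial degree of $\bG^F$ is at least $|T|$, unless $\bG^F={\rm SU}_n(q)$ with $n=2l+1$.

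In that case $|T|=(q^2-1)^l$, and the nontrivial degrees are at least $(q^n-q)/(q+1)\geq q^{n-1}/3$. So we may assume that $Z=1$. Then $T\cong(\mathbb F_{q^2}^\times)^l$ acts coordinatewise on $D/[D,D]\cong(\mathbb F_{q^2})^l$. Hence exactly one $\psi$ has degree $|T|$, and the others have degree at most $q^{n-3}$. The former is $\Aut(G)_D$-invariant, so it is matched only with invariant characters. By \cite{TZ}, the nontrivial characters of odd degree less than $|T|$ are Weil characters of degree $(q^n+1)/(q+1)$. They are not real, and the graph automorphism takes each to its complex conjugate. So none of them is invariant, and $b$ is safe.
\end{proof}

\begin{lemma}\label{lem:automizer}
Let $S_0$ be ${\rm PSL}_2(3)$ or a simple group of Lie type in odd characteristic, other than a Ree group. Let $\tilde S_0$ be its group of inner-diagonal automorphisms, let $S_0\leq K\leq\tilde S_0$, and let $P$ be a Sylow $2$-subgroup of $K$. Then $N_K(P)=PC_K(P)$, unless $K=S_0$ is as in {\rm\ref{void:facts} (b)}.
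\end{lemma}

\begin{proof}
Put $P_0=P\cap S_0$, and let $x\in N_K(P)$ have odd order. It centralizes $P/P_0$, so it suffices to show that it centralizes $P_0$.

Suppose that $S_0$ is as in \ref{void:facts} (b) and $K=\tilde S_0$. Then $N_{S_0}(P_0)/P_0\cong C_3^t$ is generated by diagonally embedded elements of order $3$ normalizing $Q_8\leq{\rm SL}_2(q)$. An element of $N_{{\rm GL}_2(q)}(Q_8)$ with nonsquare determinant inverts these modulo $P_0$. So $x=1$.

In the other cases $N_{S_0}(P_0)=P_0C_{S_0}(P_0)$, so it suffices to show that $\tilde S_0/S_0C_{\tilde S_0}(P_0)$ is a $2$-group. This is clear outside types $A$ and $E_6$. In these types $P_0$ lies in an $F$-stable Levi subgroup $\bM$ of the adjoint group with components of types $A_{2^i-1}$, respectively $D_5$. The group $\bM^F$ covers $\tilde S_0/S_0$. As $Z(\bM)$ is connected, $\bM^F/Z(\bM)^F$ is the adjoint finite group of this type. Hence $Z(\bM)^F(\bM^F\cap S_0)$ has $2$-power index in $\bM^F$.
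\end{proof}

\begin{void}\label{void:Lie}
{\rm \textbf{Groups of Lie type in odd characteristic.} In all remaining cases $G=\bG^F$, where $\bG$ is simple and simply connected, and $F$ is a Frobenius endomorphism over a field of order $q$ and odd characteristic $r$.

Outside types $A$ and $E_6$ put $\hat\bG=\bG$. In these two types let $\hat\bG$ be the central product of $\bG$ with a copy of an $F$-stable maximal torus $\bT$, amalgamating only the odd part of $Z(\bG)$. Then $\hat\bG^F=X\times O_2(\bT^F)$, where $G\unlhd X$ and $|X:G|$ is odd. In all types $Z(\hat\bG)/Z(\hat\bG)^\circ$ is a $2$-group. So semisimple elements of odd order in the dual group have connected centralizers.

Let $\hat b$ be a block of $\hat\bG^F$ covering $b$. By \cite{BM} it lies in the union of Lusztig series $\mathcal E_2(\hat\bG^F,s)$ for a semisimple element $s$ of odd order. We say that $b$ is {\it of Levi type} if the centralizer of $s$ is a Levi subgroup. In that case let $\bL\leq\hat\bG$ be a dual Levi subgroup and put $L=\bL^F$. By \cite[Theorem 1.1]{BDR}, the blocks in $\mathcal E_2(\hat\bG^F,s)$ correspond to the unipotent blocks of $L$, and corresponding blocks have isomorphic defect groups and inertial quotients. The characters correspond by Lusztig induction, which multiplies degrees by $|\hat\bG^F:L|_{r'}$.

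We also use Enguehard's description of the unipotent $2$-blocks \cite{Eng}; see \cite[Theorem 21.14]{CE} for classical types and \cite[Section 2]{KM} for the defect groups. For a simple adjoint algebraic group, nonprincipal unipotent $2$-blocks occur only in types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. They have defect zero, except for two blocks in each of the types $E_7$ and $E_8$. In type $E_7$ their defect groups are dihedral. In type $E_8$ they are extensions of $A=C_{2^a}\times C_{2^a}$, with $a\geq2$, by a Sylow $2$-subgroup of the Weyl group of type $G_2$ acting naturally.}
\end{void}

\begin{proposition}\label{prop:Levi}
If $b$ is of Levi type, then $b$ is safe. If in addition $\bG$ is of type $B$, then $|E(b)|\leq3$.
\end{proposition}

\begin{proof}
Let $b_L$ be the unipotent block of $L$ corresponding to $\hat b$, and let $P$ be a defect group of $b_L$.

Suppose first that $b_L$ is not principal. Then $\bG$ is exceptional, and $P/(P\cap Z(L))$ embeds in a defect group of a nonprincipal unipotent block of $\bL_{\rm ad}^F$. If $\bG$ is of type $G_2$, $F_4$ or $E_6$, this defect group is trivial, so $E(\hat b)=1$. If $\bG$ is of type $E_7$ or $E_8$ and $\bL$ is of type $E_6$, $E_6A_1$ or $E_7$, it is trivial or dihedral, so $|E(b)|\leq3$. Finally let $\bL$ be of type $E_8$ and $P\neq1$. A reflection acts nontrivially on $A/\Phi(A)$, so $\Phi(P)$ has index at most $2$ in $A$. If $\Phi(P)=A$, then $P$ is generated by two elements. Otherwise $|P:\Phi(P)|=8$ and $\Phi(P)<A\leq C_P(\Phi(P))<P$, because some element of $P$ inverts $A$. So $E(b)$ is a reducible subgroup of odd order of ${\rm GL}_3(2)$. Again $|E(b)|\leq3$.

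Now let $b_L$ be principal, so that $E(\hat b)\cong N_L(P)/PC_L(P)$. Write $\bL_{\rm ad}^F=\prod_i\tilde S_i$, with one factor for each $F$-orbit of simple components, and let $K_i$ be the image of $L$ in $\tilde S_i$. Call $i$ {\it bad} if $K_i$ is an exception in Lemma \ref{lem:automizer}. An element of odd order in $N_L(P)$ which centralizes the image of $P$ in every $K_i$ centralizes $P$. So $|E(\hat b)|$ divides the product of the numbers $3^t$ over the bad indices.

If there are $j$ bad indices, then the cokernel of $L\to\bL_{\rm ad}^F$ has a quotient of order $2^j$. This cokernel is a quotient of $H^1(F,Z(\hat\bG)/Z(\hat\bG)^\circ)$. So $j=0$ in types $G_2$, ${}^3D_4$, $F_4$, $E_6$ and $E_8$, and then $E(\hat b)=1$. In types $B$ and $E_7$ we have $j\leq1$, and a bad component has rank at most $2$, so $|E(b)|\leq3$.

In the other groups of type $D$, the image of $L$ in the special orthogonal group is the kernel of the spinor norm on a Levi subgroup. This Levi subgroup is a product of general linear and unitary groups and at most one special orthogonal group, and the spinor norm is nontrivial on each factor. If there are at least two factors, then $L$ projects onto each of them. Then no index is bad: the groups ${\rm GL}_2$, ${\rm GU}_2$ and ${\rm SO}_4^+$ project onto their adjoint components, and the component of ${\rm SO}_4^-$ is defined over a field of order $q^2\equiv1\pmod8$. If there is one factor, then at most one index is bad, and it has rank $1$. So $|E(b)|\leq3$.

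In type $A$, write $G={\rm SL}_n^\epsilon(q)$ and use the determinant in the same way. No index is bad, unless $L\cap G$ is the subgroup of determinant $1$ in a single factor ${\rm GL}_2^\epsilon(q^d)$ with $n=2d$ and $q^d\equiv\pm3\pmod8$. If no index is bad, Lemma \ref{lem:safe} (ii) applies. In the remaining case $d$ is odd and $P\cong Q_8\times O_2(\bT^F)$. So $D\cong Q_8$ and $|E(b)|\leq3$.

It remains to treat $G={\rm Sp}_{2n}(q)$. Here $L=L_1\times{\rm Sp}_{2l}(q)$, where $L_1$ is a product of general linear and unitary groups. Only the last factor can be bad, so $|E(b)|\leq3^t$, where $t$ is the number of ones in the binary expansion of $l$. We may assume that $t\geq2$, so that $l>t$. If $l=n$, then $b$ is principal and $m(b)=1$. The nontrivial degrees are at least $(q^n-1)/2\geq3^t$ by \cite{TZ}, so Lemma \ref{lem:safe} (iii) applies.

Let $l<n$, and let $z$ be the central involution of the factor ${\rm Sp}_{2l}(q)$. Put
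$$H=C_G(z)={\rm Sp}_{2(n-l)}(q)\times{\rm Sp}_{2l}(q).$$
Let $b'$ be the block of $H$ obtained from $L$ and $s$ as in \ref{void:Lie}. It has defect groups of order $|L|_2$ and a height zero character of degree $|H:L|_{r'}$. So $m(b')\leq|H:L|_{r'}$ by Lemma \ref{lem:degrees}. The Brauer homomorphism $\br_{\langle z\rangle}$ is compatible with Lusztig series \cite[Th\'eor\`eme 3.2]{BM}, and $b$ is the only block in its series. Hence $(b')^G=b$.

We may thus take $D$ and $e$ to belong to $b'$ as well as to $b$. Then $z\in Z(D)$ and $m(b)\leq|N:N\cap H|\,m(b')$. The $N$-conjugates of $z$ commute. So the natural module is an orthogonal sum of $n$ planes on which they all act as scalars, and each is $-1$ on exactly $l$ planes. Hence $|N:N\cap H|\leq\binom nl\leq2^{l(n-l)}$. Since $|G:H|_{r'}\geq q^{2l(n-l)}$, we obtain
$$\psi(1)\leq3^l\,2^{l(n-l)}|H:L|_{r'}\leq q^{2l(n-l)}|H:L|_{r'}\leq|G:L|_{r'}\leq\chi(1).$$
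So Lemma \ref{lem:safe} (iii) applies again.
\end{proof}

\begin{proposition}\label{prop:isolated}
If $b$ is not of Levi type, then $b$ is safe.
\end{proposition}

\begin{proof}
Replace $s$ by its image in the dual group $\bG^*$, and put $\mathbf C=C_{\bG^*}(s)$. Then $s$ is isolated and noncentral in the smallest Levi subgroup containing $\mathbf C^\circ$. Since $s$ has odd order, the classification of isolated elements \cite{Bon} leaves the following cases.
$$\begin{array}{c|l|c|c|c}
\bG&\text{root system of }\mathbf C^\circ&a&\rho&\delta\\\hline
G_2&A_2&3&3&6\\
F_4&A_2^2&18&5&36\\
E_6&A_2^3&27&6&46\\
E_7&A_5A_2,\ A_2^3&45&8&79\\
E_8&E_6A_2,\ A_8,\ A_4^2,\ A_5A_2,\ A_2^3A_1,\ A_2^3&81&9&136
\end{array}$$
Here $2a$ is the least codimension of $\mathbf C$ in $\bG^*$. The number $\rho$ bounds the $2$-rank of $S$, and $\delta$ is the largest dimension of an involution centralizer in $\bG_{\rm ad}$; see \cite[Sections 4.5 and 4.10]{GLS}. Outside type $E_8$ the order of $s$ is divisible by $3$, so $q\geq5$.

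By Jordan decomposition, $\chi(1)\geq|\bG^{*F}:\mathbf C^F|_{r'}$. The order formula gives $|G|\geq\frac56q^{\dim\bG}$, and $|\mathbf C^{\circ F}|\leq q^{\dim\mathbf C}$ when $\mathbf C^\circ$ is semisimple. A central torus contributes a further factor less than $2$, but then the codimension is at least $2a+2$. Also $|\mathbf C:\mathbf C^\circ|\leq3$. Hence
$$\chi(1)\geq q^a/4.$$

Let $V$ be the subgroup generated by the central involutions of the image of $D$ in $S$. We may assume that $V\neq1$. For $1\neq z\in V$, the stabilizer of $z$ has index less than $2^\rho$ in $N$. Therefore
$$\psi(1)\leq2^\rho\,|C_S(z)|^{1/2}\leq2^{\rho+1}q^{\delta/2}.$$
This is at most $q^a/4$ in types $E_6$, $E_7$ and $E_8$, because $5^4>2^9$, $5^{11/2}>2^{11}$ and $3^{13}>2^{12}$.

In type $F_4$ the involution centralizers have types $C_3A_1$ and $B_4$. If $V$ contains an involution of the first kind, then $\psi(1)\leq2^5q^{12}\leq q^{18}/4$. An involution of the second kind has trace $-6$ on the module of dimension $26$. So otherwise $26-6(|V|-1)\geq0$, and $|V|\leq4$. If $|V|=4$, then $C_\bG(V)$ is connected of type $D_4$, so $\psi(1)\leq6q^{14}\leq q^{18}/4$. If $|V|=2$, then $N\leq{\rm Spin}_9(q)$. All blocks of this group are of Levi type, so $|E(b)|\leq3$ by Proposition \ref{prop:Levi}.

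In type $G_2$ the exact index gives $\chi(1)\geq q^3-1\geq124$. If $|V|=2$, then $N\leq{\rm SO}_4^+(q)$ and $\psi(1)\leq q(q^2-1)$. Otherwise a subgroup of index at most $7$ in $N$ normalizes a Klein four subgroup of $V$. It then normalizes the connected centralizer of this four-group, which is a maximal torus. So $N$ has an abelian subgroup of index at most $7\cdot12$, and $\psi(1)\leq84$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:two}]
Let $G$ be the universal covering group of a nonabelian simple group and let $D$ be a $2$-subgroup of $G$. By Theorem \ref{theo:known} (i) and Proposition \ref{prop:swap}, $(G,D)$ has a matching $\Omega$ with $\Omega(\chi)=\chi_c$ for every thin $\chi$. Clearly $\chi_c(1)\leq\chi(1)$. By the classification and Propositions \ref{prop:sporadic}, \ref{prop:defining}, \ref{prop:Levi} and \ref{prop:isolated}, every block of $G$ is safe. So $\Omega$ does not increase degrees, and Theorem \ref{theo:red} applies.
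\end{proof}

\section{On symmetric groups and proof of Theorem \ref{theo:sym}}\label{s5}

In this section $p$ is odd. The local part of a character is now described by a skew diagram. As in \cite{G}, we count the characters of small degree using the bounds of Rasala.

\begin{notation}\label{not:sym}
{\rm For a skew diagram $\Theta$, let $\deg\Theta$ be its number of standard tableaux. Fix $e=p^h$ with $h\geq1$, and an integer $a$ with $1\leq a<p$. Put $n=ae$ and $\delta=(p-1)^h\leq e-1$.

Let $N_{(e)}$ be the normalizer of a Sylow $p$-subgroup of $S_e$. It has $e$ irreducible characters of $p'$-degree. Their degrees $\delta_1,\dots,\delta_e$ are at most $\delta$, and exactly $\delta$ of them equal $1$. We call the corresponding indices {\it linear}. The set $\mathcal L=\Irr_{p'}(N_{(e)}\wr S_a)$ is labelled by the $e$-multipartitions $(\mu_1,\dots,\mu_e)$ of $a$, with degrees
$$a!\prod_i\frac{\delta_i^{|\mu_i|}\deg\mu_i}{|\mu_i|!}.$$
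The largest degree $M$ in $\mathcal L$ is at most $\delta^a\sqrt{a!}$. For these facts see \cite[Section 3]{G}.

For $1\leq t\leq n/2$, let $g(t)$ be the least degree of a partition of $n$ whose rows and columns have length at most $n-t$. By \cite[Results 1--3 and Theorem F]{Ras}, we have $g(1)\geq n-1$, since $n\neq4$, and
$$g(2)\geq\tfrac12n(n-3)\ \ (n\geq9),\qquad g(3)\geq\tfrac16n(n-1)(n-5)\ \ (n\geq15),$$
$$g(t)\geq\min\{\deg(n-t,t),\ \deg(\lceil n/2\rceil,\lfloor n/2\rfloor)\}.$$}
\end{notation}

\begin{lemma}\label{lem:skew}
Let $t\geq1$ with $2t\leq n-a+1$. Let $\Theta$ be a skew diagram with $n$ boxes whose rows and columns have length at most $n-t$. Then $\deg\Theta\geq\min\{g(t),M\}$.
\end{lemma}

\begin{proof}
By the Littlewood--Richardson rule, the partition formed by the row lengths of $\Theta$ labels a constituent of the skew character. So $\deg\Theta\geq g(t)$ if $\Theta$ has at most $n-t$ nonempty rows. The same holds for columns. A connected diagram with $j$ boxes has at most $j+1$ rows and columns together. So in the remaining case $\Theta$ has at least $n-2t+2\geq a+1$ connected components. Then
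$$\deg\Theta\geq n(n-1)\cdots(n-a+1)\geq a^a(e-1)^a\geq M,$$
as required.
\end{proof}

\begin{proposition}\label{prop:layer}
Let $\gamma$ be an $e$-core, and let $\Lambda$ be the set of partitions with $e$-core $\gamma$ and $e$-weight $a$. Then there is a bijection $\varphi:\Lambda\to\mathcal L$ with $\varphi(\lambda)(1)\leq\deg(\lambda/\gamma)$ for all $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
Taking $e$-quotients shows that $|\Lambda|=|\mathcal L|$. Let $u(x)$ be the number of $\lambda\in\Lambda$ with $\deg(\lambda/\gamma)\leq x$, and let $v(x)$ be the number of characters in $\mathcal L$ of degree at most $x$. It suffices to prove that $u(x)\leq v(x)$ for $1\leq x<M$, since we can then match the two sets in order of degree.

Suppose that all rows in the $e$-quotient of $\lambda$ have length at most $j$. Then a $\beta$-set of $\lambda$ arises from one of $\gamma$ by increasing each element by at most $je$. For each $i$, the $i$-th largest element then also increases by at most $je$. So the rows of $\lambda/\gamma$ have length at most $je$. The same holds for columns.

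{\it Case 1: $x<n-1$.} By Lemma \ref{lem:skew} with $t=1$, any $\lambda/\gamma$ counted by $u(x)$ is a single row or column. Consecutive parts of an $e$-core differ by less than $e$, so a row of length $n$ can be added only to the first row of $\gamma$. The same holds for columns. Hence $u(x)\leq2\leq v(x)$. This is the only case if $a=1$ or $(a,e)=(2,3)$, since then $M\leq n-1$.

From now on $a\geq2$ and $e\geq5$. Put $x_0=\frac12n(n-3)$ if $a=2$, and $x_0=\frac16n(n-1)(n-5)$ if $a\geq3$.

{\it Case 2: $n-1\leq x<x_0$.} By Lemma \ref{lem:skew} with $t=2$ or $t=3$, the $e$-quotient of any $\lambda$ counted by $u(x)$ is a single row or column. So $u(x)\leq2e$. Fix two linear indices. Placing $(a)$ or $(1^a)$ at one of them gives four linear characters. Placing $(a-1)$ at one of them and a box at any other index gives at least $2e-3$ further characters, of degree at most $a\delta<n$. So $v(x)>2e$. If $a=2$, then $x_0=e(2e-3)\geq M$. If $a=3$, then $x_0\geq3(e-1)^3\geq M$. So we may now assume that $a\geq4$.

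{\it Case 3: $x_0\leq x<M$.} Since $a!\leq((a+1)/2)^a\leq(e/2)^a$, we have $M\leq(e-1)^a(e/2)^{a/2}$. We use the formula $\deg(n-t,t)=\frac{n-2t+1}{n-t+1}\binom nt$. As $n\geq5a$,
$$\deg(n-2a,2a)\geq\frac13\binom{ae}{2a}\geq\frac13\binom e2^a\geq M.$$
Also $(n+1)(n+2)\leq e^4\leq e^a$, and $2^e/e\geq(e-1)\sqrt{e/2}$ for $e\geq5$. Hence
$$\deg(\lceil n/2\rceil,\lfloor n/2\rfloor)\geq\frac{2^n}{(n+1)(n+2)}\geq\Big(\frac{2^e}e\Big)^a\geq M.$$
So $g(2a)\geq M$. By Lemma \ref{lem:skew} with $t=2a<2e$, the $e$-quotient of any $\lambda$ counted by $u(x)$ has a row or column of length at least $a-1$. Thus $u(x)\leq2e(e+1)$.

Now place a single row or column of length $a-1$ or $a-2$ at a linear index, and place the remaining boxes singly at other indices. This gives
$$2\delta(e-1)+\delta(e-1)(e-2)=\delta e(e-1)$$
characters of degree at most $a^2\delta^2\leq n^2\leq x_0$. Since $\delta\geq4$, we get $v(x)\geq4e(e-1)\geq u(x)$.
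\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sym}]
By Theorem \ref{theo:two} we may assume that $p$ is odd. Let $b$ have $p$-core $\kappa$ and weight $w$, and write $pw=\sum_{h\geq1}a_hp^h$ with $0\leq a_h<p$. We use Olsson's description of the height zero characters \cite{Ols}. On the local side,
$$\Irr_0(N_G(D),c)=\{\chi^\kappa\}\times\prod_{h\geq1}\Irr_{p'}(N_{(p^h)}\wr S_{a_h}).$$
The characters $\chi^\lambda\in\Irr_0(G,b)$ correspond bijectively to the chains $\kappa=\lambda^{(1)}\subseteq\lambda^{(2)}\subseteq\cdots$ in which $\lambda^{(h+1)}$ has $p^h$-core $\lambda^{(h)}$ and $p^h$-weight $a_h$. Here $\lambda^{(h)}$ is the $p^h$-core of $\lambda$. Note that any partition of $p^h$-weight less than $p$ is a $p^{h+1}$-core.

For each $h$ with $a_h\neq0$ and each $p^h$-core $\gamma$, choose a bijection $\varphi_{h,\gamma}$ as in Proposition \ref{prop:layer}. Define
$$f(\chi^\lambda)=\chi^\kappa\times\prod_{a_h\neq0}\varphi_{h,\lambda^{(h)}}(\lambda^{(h+1)}).$$
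Each local character determines a unique chain, one term at a time, so $f$ is a bijection. Finally,
$$f(\chi^\lambda)(1)\leq\deg\kappa\,\prod_h\deg(\lambda^{(h+1)}/\lambda^{(h)})\leq\chi^\lambda(1),$$
because the middle term counts those standard tableaux of shape $\lambda$ which pass through the chain.
\end{proof}

\end{document}
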